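\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ma}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of the existence theorems\\
for a semilinear parabolic system with singular initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fujishima, Ishige, and Kawakami proved six sharp existence theorems for the system
$$
\partial_t u=D_1\Delta u+v^p,\qquad \partial_t v=D_2\Delta v+u^q,\qquad 0<p\le q,\quad pq>1,
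$$
with initial data in uniformly local Morrey and weak Zygmund type spaces.
We give a short, self-contained proof of all six, including the bounds on the solutions
and the convergence at $t=0$. Five of them follow from one comparison principle,
which reduces the system to two integral inequalities for functions of one variable.
No smoothing estimates between Morrey spaces or between Zygmund type spaces are needed.
\end{abstract}

\section{Introduction}

This paper concerns nonnegative solutions of
\begin{equation}\tag{P}\label{P}
\left\{
\begin{array}{ll}
\partial_t u=D_1\Delta u+v^p & \mbox{in }\R^N\times(0,T),\\[2pt]
\partial_t v=D_2\Delta v+u^q & \mbox{in }\R^N\times(0,T),\\[2pt]
(u(\cdot,0),v(\cdot,0))=(\mu,\nu) & \mbox{in }\R^N.
\end{array}
\right.
\end{equation}
Here $N\ge1$, $D_1,D_2>0$, $0<p\le q$, and $pq>1$.
The data belong to the set $\mathcal M$ of nonnegative Radon measures on $\R^N$,
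which contains the set $\mathcal L$ of nonnegative locally integrable functions.
Our aim is a simple proof of the existence theorems of Fujishima, Ishige, and Kawakami~\cite{FIK}.

Let $G(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $S(t)\mu:=G(\cdot,t)*\mu$.
For $f\ge0$ on $\R^N\times(0,T)$, put
$$
I_i(f)(t):=\int_0^t S(D_i(t-s))f(s)\,ds,\qquad i=1,2.
$$
\begin{definition}
A solution to problem~\eqref{P} in $\R^N\times(0,T)$ is a pair $(u,v)$ of nonnegative,
measurable, almost everywhere finite functions for which
\begin{equation}\label{mild}
u(t)=S(D_1t)\mu+I_1(v^p)(t),\qquad v(t)=S(D_2t)\nu+I_2(u^q)(t)
\end{equation}
almost everywhere in $\R^N\times(0,T)$. We then write
$U(t):=u(t)-S(D_1t)\mu$ and $V(t):=v(t)-S(D_2t)\nu$.
\end{definition}

The scaling exponents of the system are
\begin{equation}\label{ab}
a:=\frac{p+1}{pq-1}\le b:=\frac{q+1}{pq-1},\qquad\mbox{and they satisfy}\quad pb=a+1,\quad qa=b+1.
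\end{equation}
For $D_1=D_2$, Escobedo and Herrero~\cite{EH} showed that nontrivial global solutions exist
exactly when $b<N/2$, and Ishige, Kawakami, and Sier\.z\c{e}ga~\cite{IKS} treated data in weak
Lebesgue spaces by means of supersolutions.
Fujishima and Ishige found necessary conditions for local existence in \cite{FI1}
and the optimal point singularities of the data in \cite{FI2}. Their results distinguish six cases:
$$
\begin{array}{lll}
\mbox{(A)}\ \ b<\frac N2; & \mbox{(B)}\ \ b=\frac N2,\ p<q; & \mbox{(C)}\ \ b=\frac N2,\ p=q;\\[5pt]
\mbox{(D)}\ \ b>\frac N2,\ q>1+\frac2N;\quad & \mbox{(E)}\ \ b>\frac N2,\ q=1+\frac2N;\quad &
\mbox{(F)}\ \ b>\frac N2,\ q<1+\frac2N.
\end{array}
$$
For the single equation, see Hisa and Ishige~\cite{HI}, and see Diebou and Phuc~\cite{DP}
for a recent optimal space of data above the Fujita exponent.
At the Fujita exponent, Ioku, Ishige, and Kawakami~\cite{IIK} introduced uniformly local
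weak Zygmund type spaces. Building on that work, the paper \cite{FIK} gives in each of the six cases
a space of admissible data that reaches the optimal singularities of \cite{FI2}.

To state these results we fix some notation. Let $B(z,\sigma)$ be the open ball with center $z$
and radius $\sigma$, let $|E|$ be the Lebesgue measure of $E$, and let $\av_E f:=|E|^{-1}\int_E f\,dx$.
Put $\|\mu\|_{\mathcal M_\ul}:=\sup_z\mu(B(z,1))$, and let $\mathcal M_\ul$ consist of the
$\mu\in\mathcal M$ for which this is finite. For functions, the same quantity is written $\|f\|_{L^1_\ul}$.
For $1\le\alpha\le r<\infty$ and $R\in(0,\infty]$, the uniformly local Morrey norm of $f\in\mathcal L$ is
$$
\|f\|_{M(r,\alpha;R)}:=\sup_{z\in\R^N}\ \sup_{0<\sigma<R}
|B(z,\sigma)|^{\frac1r}\big(\av_{B(z,\sigma)}f^\alpha\big)^{\frac1\alpha}.
$$
In all norms the radius $R$ is omitted when $R=1$.
The six theorems below are Theorems~1.1--1.6 of \cite{FIK}, with the same numbers.

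\begin{theorem}\label{thA}
In case {\rm(A)}, let $r_1^*:=N/(2a)$, $r_2^*:=N/(2b)$, $1<\beta_A\le r_2^*$, and
$\alpha_A:=\frac{q+1}{p+1}\beta_A$. There is $\delta_A>0$ with the following property.
If $T\in(0,\infty]$, $\mu,\nu\in\mathcal L$, and
\begin{equation}\label{hypA}
\|\mu\|_{M(r_1^*,\alpha_A;\sqrt T)}^{\alpha_A}+\|\nu\|_{M(r_2^*,\beta_A;\sqrt T)}^{\beta_A}\le\delta_A,
\end{equation}
then problem~\eqref{P} has a solution in $\R^N\times(0,T)$ for which
$$
\|u(t)\|_{M(r_1^*,\alpha_A;\sqrt T)},\quad t^a\|u(t)\|_{L^\infty},\quad
\|v(t)\|_{M(r_2^*,\beta_A;\sqrt T)},\quad t^b\|v(t)\|_{L^\infty}
$$
are bounded on $(0,T)$. Moreover, $\|U(t)\|_{M(r_1,\ell_1)}+\|V(t)\|_{M(r_2,\ell_2)}\to0$ as $t\to+0$
whenever $r_1<r_1^*$, $r_2<r_2^*$, $1\le\ell_1\le\alpha_Ar_1/r_1^*$, and $1\le\ell_2\le\beta_Ar_2/r_2^*$.
\end{theorem}
In \cite{FIK} it is also assumed that $\beta_A<q(p+1)/(q+1)$. We shall not need this.

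\begin{theorem}\label{thF}
In case {\rm(F)}, let $\mu,\nu\in\mathcal M_\ul$. Then, for some $T>0$, problem~\eqref{P} has a solution
in $\R^N\times(0,T)$ for which
$$
\|u(t)\|_{L^1_\ul},\quad t^{\frac N2}\|u(t)\|_{L^\infty},\quad
\|v(t)\|_{L^1_\ul},\quad t^{\frac N2}\|v(t)\|_{L^\infty}
$$
are bounded on $(0,T)$. Moreover, $\|U(t)\|_{L^1_\ul}+\|V(t)\|_{L^1_\ul}\to0$ as $t\to+0$.
\end{theorem}

The remaining cases involve a non-decreasing weight $\Phi$ on $[0,\infty)$, always assumed to satisfy:
\begin{itemize}
\item[($\Phi$1)] $\Phi(0)=1$;
\item[($\Phi$2)] $\Phi(x^2)\le C\Phi(x)$ for all $x\ge0$, with some constant $C$;
\item[($\Phi$3)] for each $\epsilon>0$ there are $C_\epsilon,x_\epsilon>0$ such that
$y^{-\epsilon}\Phi(y)\le C_\epsilon x^{-\epsilon}\Phi(x)$ for $y\ge x\ge x_\epsilon$.
\end{itemize}
Let $f^*$ be the non-increasing rearrangement of $f\ge0$, and let $f^{**}(s):=s^{-1}\int_0^sf^*(y)\,dy$.
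For $1\le r<\infty$ and $\alpha\ge0$, put
\begin{align*}
\|f\|_{\Phi,r,\alpha;R}&:=\sup_{z\in\R^N}\sup_{s>0}
\big\{s\,\Phi(1/s)^\alpha\,(f\chi_{B(z,R)})^*(s)^r\big\}^{\frac1r},\\
\tn{f}_{\Phi,r,\alpha;R}&:=\sup_{z\in\R^N}\sup_{s>0}
\big\{s\,\Phi(1/s)^\alpha\,(f^r\chi_{B(z,R)})^{**}(s)\big\}^{\frac1r}.
\end{align*}
For $R=1$ these define the spaces $L^{r,\infty}_\ul\Phi(L)^\alpha$ and
$\mathfrak L^{r,\infty}_\ul\Phi(\mathfrak L)^\alpha$ of \cite{FIK}.
The index $\Phi$ is omitted when $\Phi(x)=\log(e+x)$, and we write $L(t):=\log(e+1/t)$.

\begin{theorem}\label{thB}
In case {\rm(B)}, let $r:=\frac{q+1}{p+1}$, $\alpha_B:=\frac{rp}{pq-1}$, and $\beta_B:=\frac1{pq-1}$.
For each $T_*\in(0,\infty)$ there is $\delta_B>0$ with the following property.
If $T\in(0,T_*]$, $\mu,\nu\in\mathcal L$, and
$$
\|\mu\|_{r,\alpha_B;\sqrt T}+\tn{\nu}_{1,\beta_B;\sqrt T}\le\delta_B,
$$
then problem~\eqref{P} has a solution in $\R^N\times(0,T)$ for which
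$$
\|u(t)\|_{r,\alpha_B;\sqrt T},\quad t^{\frac N{2r}}L(t)^{\frac p{pq-1}}\|u(t)\|_{L^\infty},\quad
\tn{v(t)}_{1,\beta_B;\sqrt T},\quad t^{\frac N2}L(t)^{\frac1{pq-1}}\|v(t)\|_{L^\infty}
$$
are bounded on $(0,T)$. Moreover, $\|U(t)\|_{r,\alpha;\sqrt T}+\tn{V(t)}_{1,\beta;\sqrt T}\to0$
as $t\to+0$ for $\alpha\in[0,\alpha_B)$ and $\beta\in[0,\beta_B)$.
\end{theorem}

\begin{theorem}\label{thC}
In case {\rm(C)}, for each $T_*\in(0,\infty)$ there is $\delta_C>0$ with the following property.
If $T\in(0,T_*]$, $\mu,\nu\in\mathcal L$, and
$$
\tn{\mu}_{1,\frac N2;\sqrt T}+\tn{\nu}_{1,\frac N2;\sqrt T}\le\delta_C,
$$
then problem~\eqref{P} has a solution in $\R^N\times(0,T)$ for which
$$
\tn{u(t)}_{1,\frac N2;\sqrt T},\quad \tn{v(t)}_{1,\frac N2;\sqrt T},\quad
t^{\frac N2}L(t)^{\frac N2}\big(\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\big)
$$
are bounded on $(0,T)$. Moreover, $\tn{U(t)}_{1,\gamma;\sqrt T}+\tn{V(t)}_{1,\gamma;\sqrt T}\to0$
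as $t\to+0$ for $\gamma\in[0,N/2)$.
\end{theorem}

\begin{theorem}\label{thD}
In case {\rm(D)}, let $r:=\frac{Nq}{N+2}$ and suppose that
\begin{equation}\label{dini}
\int_0^1 s^{-1}\Phi(1/s)^{-q}\,ds<\infty.
\end{equation}
Let $\mu\in\mathcal L$ satisfy $\|\mu\|_{\Phi,r,r}<\infty$, and let $\nu\in\mathcal M_\ul$.
Then, for some $T>0$, problem~\eqref{P} has a solution in $\R^N\times(0,T)$ for which
$$
\|u(t)\|_{\Phi,r,r},\quad t^{\frac{N+2}{2q}}\Phi(1/t)\|u(t)\|_{L^\infty},\quad
\|v(t)\|_{L^1_\ul},\quad t^{\frac N2}\|v(t)\|_{L^\infty}
$$
are bounded on $(0,T)$. Moreover, $\tn{U(t)}_{\Phi,r,r}+\|V(t)\|_{L^1_\ul}\to0$ as $t\to+0$.
\end{theorem}

\begin{theorem}\label{thE}
In case {\rm(E)}, where $r=\frac{Nq}{N+2}=1$, the statement of Theorem~{\rm\ref{thD}} holds with
$\|\cdot\|_{\Phi,r,r}$ replaced by $\tn{\cdot}_{\Phi,1,1}$ in both the hypothesis and the conclusion.
\end{theorem}

The only earlier proof of these theorems known to us is that of \cite{FIK}.
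In cases (B)--(E) it first establishes three families of smoothing estimates between Zygmund type spaces,
using O'Neil's convolution inequality and weighted Hardy inequalities, and localizes them by a covering argument.
It then runs three separate inductions, each involving auxiliary norms.

We follow a single quantity instead: the largest average $\ma{f}(\tau)$ of $f$ over a set
of uniformly bounded size whose volume is that of a ball of radius $\sqrt\tau$.
The heat flow for time $t$ replaces $\tau$ by $\max\{t,\tau\}$, and the averages of a power of $f$
are controlled by those of $f$. Consequently, a solution exists as soon as two non-increasing functions
$\varphi,\psi$ satisfy
$$
\varphi(h)\ge C\ma{\mu}(h)+Ch^{-\frac N2}\int_0^h\xi^{\frac N2}\psi(\xi)^p\,d\xi,\qquad
\psi(h)\ge C\ma{\nu}(h)+Ch^{-\frac N2}\int_0^h\xi^{\frac N2}\varphi(\xi)^q\,d\xi
$$
for $0<h\le T$ (Proposition~\ref{main}). Theorems~\ref{thF}--\ref{thE} follow by writing down $\varphi$ and $\psi$.

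Several ingredients are borrowed. Monotone iteration under a supersolution is standard (see \cite{RS,IKS}).
The use of $f^{**}$ for critical data comes from \cite{IIK}, and the powers and logarithms in our choices of
$\varphi,\psi$ are those of \cite{FI2,FIK}. Comparing solutions through $\int_0^sf^*$ goes back to the
mass concentration principles of Bandle~\cite{Ba} and of Alvino, Lions, and Trombetti~\cite{ALT},
although we use no symmetrization theorem.
In case (A) we keep the supersolution of \cite[Theorem~3.1]{FI2} and \cite{FIK}, and only shorten its verification.
The contribution of this paper is Lemma~\ref{duhamel} and the resulting comparison principle.

Section~2 contains the iteration, two facts about the heat semigroup, and the proof of Theorem~\ref{thA}.
Section~3 proves the comparison principle. It is applied to cases (B) and (C) in Section~4,
and to cases (D), (E), and (F) in Section~5. Section~6 comments on sharpness.

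\section{Proof of Theorem~\ref{thA}}

The letter $C$ denotes positive constants that may change from line to line,
and $X\asymp Y$ means $C^{-1}Y\le X\le CY$. Sections~2.1 and 2.2 apply to all six cases.

\subsection{Approximate solutions}

Starting from $u_0=v_0=0$, define
\begin{equation}\label{iter}
u_{n+1}(t):=S(D_1t)\mu+I_1(v_n^p)(t),\qquad v_{n+1}(t):=S(D_2t)\nu+I_2(u_n^q)(t).
\end{equation}
These are Borel functions with values in $[0,\infty]$, and by induction they are non-decreasing in $n$.
From now on $(u,v)$ denotes their limit. By monotone convergence it satisfies \eqref{mild} at every point.
It is therefore a solution in $\R^N\times(0,T)$ as soon as it is finite almost everywhere there,
and then $U=I_1(v^p)$ and $V=I_2(u^q)$.

\subsection{Two estimates for the heat semigroup}

The second estimate below is known (see \cite[Lemma~2.1]{HI}); we include a proof.

\begin{lemma}\label{heat}
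Let $\mu\in\mathcal M$ and $D,t>0$, and let $E\subset\R^N$ be a Borel set. Then
$$
\int_E S(Dt)\mu\,dx\le\sup_{y\in\R^N}\mu(E-y),\qquad
S(Dt)\mu\le 2^{\frac N2}e^{\frac1{4D}}\sup_{z\in\R^N}\frac{\mu(B(z,\sqrt t))}{|B(z,\sqrt t)|}.
$$
\end{lemma}
\begin{proof}
The first integral equals $\int G(y,Dt)\mu(E-y)\,dy$, and $G(\cdot,Dt)$ has integral one.
Next, if $|y-z|<\sqrt t$, then $|x-z|^2\le2|x-y|^2+2t$, so that
$$
G(x-y,Dt)\le2^{\frac N2}e^{\frac1{4D}}G(x-z,2Dt).
$$
Averaging over $z\in B(y,\sqrt t)$ and integrating with respect to $d\mu(y)$, we get
$$
[S(Dt)\mu](x)\le2^{\frac N2}e^{\frac1{4D}}\int_{\R^N}G(x-z,2Dt)\frac{\mu(B(z,\sqrt t))}{|B(z,\sqrt t)|}\,dz,
$$
which gives the second estimate.
\end{proof}

\subsection{The supersolution in case (A)}

\begin{proof}[Proof of Theorem~\ref{thA}]
Write $\alpha=\alpha_A$, $\beta=\beta_A$, and $\kappa:=a\alpha=b\beta$.
Let $D:=\max\{D_1,D_2\}$ and $K:=(D/\min\{D_1,D_2\})^{N/2}$, so that $G(x,D_it)\le KG(x,Dt)$. Put
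$$
w(t):=S(Dt)(\mu^\alpha+\nu^\beta).
$$
Since $N\alpha/r_1^*=N\beta/r_2^*=2\kappa$, assumption \eqref{hypA} and Lemma~\ref{heat} give, with $\eta:=C\delta_A$,
\begin{equation}\label{w}
w(t)\le\eta t^{-\kappa},\qquad \av_{B(z,\sigma)}w(t)\le\eta\sigma^{-2\kappa}
\qquad(0<t<T,\ 0<\sigma<\sqrt T,\ z\in\R^N).
\end{equation}
We have $\alpha>1$ and $p\alpha/\beta=pb/a>1$, so we can take $\lambda$ with $\max\{1,\beta/p\}\le\lambda<\alpha$.
Jensen's inequality gives $S(D(t-s))[w(s)^{1/\lambda}]\le w(t)^{1/\lambda}$.
As $\kappa p/\beta=a+1$ and $\kappa/\lambda>a$, it follows from \eqref{w} that
\begin{equation}\label{keyA}
\begin{split}
I_1(w^{p/\beta})(t)
&\le Kw(t)^{\frac1\lambda}\int_0^t(\eta s^{-\kappa})^{\frac p\beta-\frac1\lambda}\,ds\\
&=C_\lambda\,\eta^{\frac p\beta-\frac1\lambda}\,t^{\frac\kappa\lambda-a}\,w(t)^{\frac1\lambda}
\le C_\lambda\,\eta^{\frac p\beta-\frac1\alpha}\,w(t)^{\frac1\alpha}.
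\end{split}
\end{equation}
The last power of $\eta$ is positive. Also $S(D_1t)\mu\le Kw(t)^{1/\alpha}$ by Jensen's inequality.
We have used only $\alpha,\beta>1$ and the identities in \eqref{ab}, so the same estimates hold with
$(\mu,p,a,\alpha,D_1)$ and $(\nu,q,b,\beta,D_2)$ interchanged.
Hence, if $\delta_A$ is small, the bounds
$$
u_n\le2Kw^{1/\alpha},\qquad v_n\le2Kw^{1/\beta}
$$
are preserved by \eqref{iter}, and they pass to $(u,v)$.
Together with \eqref{w}, this proves existence and the four asserted bounds.

For the limit, take $\lambda$ in \eqref{keyA} so close to $\alpha$ that $\lambda\ge\alpha r_1/r_1^*$.
Then $\ell_1\le\lambda$ and $2\kappa/\lambda\le N/r_1$.
If $T<1$, the second bound in \eqref{w} extends to all $\sigma<1$, with a constant depending on $T$,
because a unit ball is covered by finitely many balls of radius $\sqrt T/2$.
Since $U\le CI_1(w^{p/\beta})$, H\"older's inequality and \eqref{keyA} give, for $B=B(z,\sigma)$ with $\sigma<1$,
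$$
|B|^{\frac1{r_1}}\big(\av_BU(t)^{\ell_1}\big)^{\frac1{\ell_1}}
\le Ct^{\frac\kappa\lambda-a}\sigma^{\frac N{r_1}}\big(\av_Bw(t)\big)^{\frac1\lambda}
\le Ct^{\frac\kappa\lambda-a}.
$$
Thus $\|U(t)\|_{M(r_1,\ell_1)}\to0$. The same interchange as above handles $V$.
\end{proof}

\section{Decay estimates for maximal averages}

\subsection{Preliminary lemmas}

Fix $R\in(0,\infty)$ and write $\omega(\tau):=|B(0,\sqrt\tau)|=\omega(1)\tau^{N/2}$.
For $\mu\in\mathcal M$ and $\tau>0$, define
$$
\ma{\mu}(\tau):=\frac1{\omega(\tau)}
\sup\big\{\mu(E)\,:\,E\mbox{ Borel},\ |E|\le\omega(\tau),\ E\subset B(z,R)\mbox{ for some }z\big\}.
$$
This quantity is subadditive in $\mu$, and $\tau^{N/2}\ma{\mu}(\tau)$ is non-decreasing in $\tau$.
We use two textbook facts on rearrangements of functions $g\ge0$ on $\R^N$ (see \cite[Chapter~2]{BS}):
$(g^k)^*=(g^*)^k$ for $k>0$, and $\sup_{|E|\le s}\int_Eg\,dx=sg^{**}(s)$.
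By the second one, for a function $f\ge0$,
\begin{equation}\label{star}
\ma{f}(\tau)=\sup_{z\in\R^N}(f\chi_{B(z,R)})^{**}(\omega(\tau)).
\end{equation}
In particular, $\ma{f}$ is non-increasing and $\ma{f}(\tau)\to\|f\|_{L^\infty}$ as $\tau\to+0$.

The norms in which the data of Theorems~\ref{thB}--\ref{thE} are measured are weighted suprema of $\ma{f}$.
Indeed, put
$$
\mathcal N_{\ell,\gamma}(f):=\sup_{0<\tau\le R^2}\tau^\ell\,\Phi(1/\tau)^\gamma\,\ma{f}(\tau).
$$
\begin{lemma}\label{norms}
We have $\Phi(1/\omega(\tau))\asymp\Phi(1/\tau)$ for $\tau>0$. For $\alpha\ge0$, $r>1$, and $f\in\mathcal L$,
$$
\tn{f}_{\Phi,1,\alpha;R}\asymp\mathcal N_{\frac N2,\alpha}(f),\qquad
\|f\|_{\Phi,r,\alpha;R}\asymp\mathcal N_{\frac N{2r},\frac\alpha r}(f),
$$
with constants independent of $f$ and $R$.
\end{lemma}
\begin{proof}
Given $c,k>0$, choose $j$ such that $cx^k\le x^{2^j}$ for $x\ge2$.
Then ($\Phi$2) gives $\Phi(cx^k)\le C\Phi(x)$ for $x\ge2$, and for $x\le2$ this holds because $\Phi\ge1$.
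Applying this to $x\mapsto x^{N/2}/\omega(1)$ and to its inverse proves the first assertion.

Let $g:=f\chi_{B(z,R)}$. Since $g^*$ vanishes beyond $\omega(R^2)$ and $\Phi(1/s)$ is non-increasing,
only $s=\omega(\tau)$ with $\tau\le R^2$ matters in the definitions of the two norms.
The first equivalence now follows from \eqref{star}. So does the second, because $g^*\le g^{**}$ and
$$
g^{**}(s)\le\frac{\|f\|_{\Phi,r,\alpha;R}}s\int_0^sy^{-\frac1r}\Phi(1/y)^{-\frac\alpha r}\,dy
\le\frac r{r-1}\|f\|_{\Phi,r,\alpha;R}\,s^{-\frac1r}\Phi(1/s)^{-\frac\alpha r}.\qedhere
$$
\end{proof}

In the rest of this section, constants depend only on $N$, $D_1$, and $D_2$.

\begin{lemma}\label{rules}
Let $\mu\in\mathcal M$, $f\in\mathcal L$, $k>0$, $\tau>0$, $0<t\le R^2$, and $i=1,2$. Then
\begin{align}
\ma{S(D_it)\mu}(\tau)&\le C\ma{\mu}(\max\{t,\tau\}),\label{linear}\\
\ma{f^k}(\tau)&\le\int_0^1\ma{f}(\theta\tau)^k\,d(\theta^{N/2}).\label{power}
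\end{align}
\end{lemma}
\begin{proof}
The family of sets $E$ in the definition of $\ma{\mu}(\tau)$ is invariant under translations.
So the first estimate of Lemma~\ref{heat} gives $\ma{S(D_it)\mu}(\tau)\le\ma{\mu}(\tau)$.
Since $\sqrt t\le R$, the second gives
$\ma{S(D_it)\mu}(\tau)\le\|S(D_it)\mu\|_{L^\infty}\le C\ma{\mu}(t)$. This proves \eqref{linear}.
For $g:=f\chi_{B(z,R)}$, the substitution $y=\omega(\theta\tau)=\theta^{N/2}\omega(\tau)$ yields
$$
(g^k)^{**}(\omega(\tau))=\int_0^1g^*(\omega(\theta\tau))^k\,d(\theta^{N/2}).
$$
Now \eqref{power} follows from $g^*\le g^{**}$ and \eqref{star}.
\end{proof}

\subsection{The comparison principle}

Let $0<T\le R^2$. For a Borel function $f\ge0$ on $\R^N\times(0,T)$ and a function $\varphi\ge0$ on $(0,T]$,
we write $f\prec\varphi$ if
$$
\ma{f(t)}(\tau)\le\varphi(\max\{t,\tau\})\qquad\mbox{for all }t\in(0,T)\mbox{ and }\tau\in(0,T].
$$
If $\varphi$ is non-increasing, then $f\prec\varphi$ implies
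\begin{equation}\label{read}
\|f(t)\|_{L^\infty}\le\varphi(t),\qquad \ma{f(t)}(\tau)\le\varphi(\min\{\tau,T\})
\qquad(0<t<T,\ \tau>0).
\end{equation}
Thus one relation records both the decay in time and the bound in space. Put
$$
H(\varphi)(h):=h^{-\frac N2}\int_0^h\xi^{\frac N2}\varphi(\xi)\,d\xi.
$$

\begin{lemma}\label{duhamel}
Let $k>0$ and $i=1,2$. Let $\varphi:(0,T]\to[0,\infty)$ be non-increasing with $H(\varphi^k)(T)<\infty$,
and let $f\prec\varphi$. Then
$$
I_i(f^k)\prec CH(\varphi^k),\qquad\mbox{and}\qquad
\lim_{t\to+0}\ma{I_i(f^k)(t)}(\tau)=0\quad\mbox{for every }\tau>0.
$$
\end{lemma}
\begin{proof}
Fix $t\in(0,T)$ and $\tau\in(0,T]$, and let $h:=\max\{t,\tau\}$.
For $s\in(0,t)$, let $\rho:=\max\{t-s,\tau\}$. By \eqref{linear}, \eqref{power}, and $f\prec\varphi$,
$$
\ma{S(D_i(t-s))f(s)^k}(\tau)\le C\ma{f(s)^k}(\rho)
\le C\int_0^1\varphi(\max\{s,\theta\rho\})^k\,d(\theta^{N/2}).
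$$
Since $h\le s+\rho$, we have $\theta h\le s+\theta\rho$, and hence
$\max\{s,\theta\rho\}\ge\frac12\max\{s,\theta h\}$.
We integrate $I_i(f^k)(t)$ over each admissible set $E$ and apply Tonelli's theorem to obtain
\begin{equation}\label{double}
\ma{I_i(f^k)(t)}(\tau)\le
C\int_0^t\!\int_0^1\varphi\big(\tfrac12\max\{s,\theta h\}\big)^k\,d(\theta^{N/2})\,ds.
\end{equation}
For $0<\xi\le h/2$, the part of $(0,h)\times(0,1)$ where $\frac12\max\{s,\theta h\}\le\xi$ is a rectangle.
Its measure with respect to $ds\,d(\theta^{N/2})$ is $2\xi(2\xi/h)^{N/2}$. Therefore
\begin{equation}\label{rect}
\int_0^h\!\int_0^1\varphi\big(\tfrac12\max\{s,\theta h\}\big)^k\,d(\theta^{N/2})\,ds
=2^{\frac N2}(N+2)\,h^{-\frac N2}\int_0^{h/2}\xi^{\frac N2}\varphi(\xi)^k\,d\xi.
\end{equation}
As $t\le h$, the first assertion follows.

For $\tau=T$ we have $h=T$. The integrand in \eqref{double} is then independent of $t$,
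and it is integrable by \eqref{rect}. So $\ma{I_i(f^k)(t)}(T)\to0$ as $t\to+0$.
This gives the limit for every $\tau$, because
$\ma{g}(\tau)\le\max\{1,(T/\tau)^{N/2}\}\ma{g}(T)$ for every function $g\ge0$.
\end{proof}

Let $C_*=C_*(N,D_1,D_2)$ be the larger of the constants in \eqref{linear} and Lemma~\ref{duhamel}.

\begin{proposition}\label{main}
Let $\mu,\nu\in\mathcal M$ and $0<T\le R^2$. Suppose that $\varphi,\psi:(0,T]\to[0,\infty)$ are non-increasing and
\begin{equation}\label{system}
C_*\big(\ma{\mu}+H(\psi^p)\big)\le\varphi,\qquad
C_*\big(\ma{\nu}+H(\varphi^q)\big)\le\psi\qquad\mbox{on }(0,T].
\end{equation}
Then $(u,v)$ is a solution to problem~\eqref{P} in $\R^N\times(0,T)$. It satisfies
$u\prec\varphi$, $v\prec\psi$, $U\prec C_*H(\psi^p)$, and
\begin{equation}\label{zero}
\lim_{t\to+0}\big(\ma{U(t)}(\tau)+\ma{V(t)}(\tau)\big)=0\qquad\mbox{for every }\tau>0.
\end{equation}
\end{proposition}
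\begin{proof}
Clearly $u_0\prec\varphi$ and $v_0\prec\psi$. If $u_n\prec\varphi$ and $v_n\prec\psi$,
then \eqref{linear}, Lemma~\ref{duhamel}, and \eqref{system} give $u_{n+1}\prec\varphi$ and $v_{n+1}\prec\psi$.
By monotone convergence, $u\prec\varphi$ and $v\prec\psi$.
In particular $u$ and $v$ are finite almost everywhere, by \eqref{read}.
The assertions on $U=I_1(v^p)$ and $V=I_2(u^q)$ follow from Lemma~\ref{duhamel}.
\end{proof}

\section{Proofs of Theorems~\ref{thB} and \ref{thC}}

In this section $b=N/2$, $R=\sqrt T$, and $\Phi(x)=\log(e+x)$. Put
$$
(\gamma_1,\gamma_2):=\Big(\frac p{pq-1},\frac1{pq-1}\Big)\ \mbox{ in case (B)},\qquad
(\gamma_1,\gamma_2):=\Big(\frac N2,\frac N2\Big)\ \mbox{ in case (C)},
$$
and
$$
\varphi_0(h):=h^{-a}L(h)^{-\gamma_1},\qquad\psi_0(h):=h^{-b}L(h)^{-\gamma_2}.
$$
In case (B) we have $a=N/(2r)$ and $\gamma_1=\alpha_B/r$. In case (C) we have $a=N/2$ and $p=q=1+2/N$.
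By Lemma~\ref{norms}, in both theorems the norms of $\mu$ and $u(t)$ are equivalent to $\mathcal N_{a,\gamma_1}$,
and those of $\nu$ and $v(t)$ to $\mathcal N_{b,\gamma_2}$. With $\delta=\delta_B$ or $\delta_C$,
the hypothesis therefore gives
$$
\ma{\mu}\le C\delta\varphi_0,\qquad\ma{\nu}\le C\delta\psi_0\qquad\mbox{on }(0,T],
$$
where $C$ is independent of $T$.

Note that $-hL'(h)=(1+eh)^{-1}\le1\le L(h)$. Since $\gamma_1\le a$ and $\gamma_2\le b$,
the functions $\varphi_0$ and $\psi_0$ are non-increasing.
In both cases $qa=N/2+1$ and $q\gamma_1=1+\gamma_2$, so for $h\le T_*$ the formula for $L'$ yields
$$
H(\varphi_0^q)(h)=h^{-\frac N2}\int_0^h\xi^{-1}L(\xi)^{-1-\gamma_2}\,d\xi
\le\frac{1+eT_*}{\gamma_2}\,\psi_0(h).
$$
In case (C) this also reads $H(\psi_0^p)\le C\varphi_0$, because $p=q$ and $\varphi_0=\psi_0$.
In case (B) we have $pb=a+1$, $p\gamma_2=\gamma_1$, and $a<N/2$. As $L$ is decreasing,
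$$
H(\psi_0^p)(h)=h^{-\frac N2}\int_0^h\xi^{\frac N2-a-1}L(\xi)^{-\gamma_1}\,d\xi\le\frac{\varphi_0(h)}{N/2-a}.
$$
Hence $\varphi:=A_1\varphi_0$ and $\psi:=A_2\psi_0$ satisfy \eqref{system} provided that
$$
M(\delta+A_2^p)\le A_1,\qquad M(\delta+A_1^q)\le A_2,
$$
where $M$ depends only on $N$, $p$, $q$, $D_1$, $D_2$, and $T_*$.
Take $A_2:=2MA_1^q$. Since $pq>1$, we can fix $A_1>0$ so small that $2MA_2^p\le A_1$.
Both inequalities then hold with $\delta:=\min\{A_1,A_2\}/(2M)$.
Proposition~\ref{main} and \eqref{read} give a solution with
$$
\|u(t)\|_{L^\infty}\le A_1\varphi_0(t),\quad\mathcal N_{a,\gamma_1}(u(t))\le A_1,\quad
\|v(t)\|_{L^\infty}\le A_2\psi_0(t),\quad\mathcal N_{b,\gamma_2}(v(t))\le A_2
$$
for $0<t<T$. These are the asserted bounds.

Finally, let $0\le\gamma<\gamma_1$ and $0<\tau_0<T$.
We use $U\le u$ for $\tau\le\tau_0$, and the monotonicity of $\ma{U(t)}$ for $\tau\ge\tau_0$, to get
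$$
\mathcal N_{a,\gamma}(U(t))\le A_1L(\tau_0)^{\gamma-\gamma_1}+T^aL(\tau_0)^\gamma\ma{U(t)}(\tau_0).
$$
Letting $t\to+0$ with \eqref{zero}, and then $\tau_0\to+0$, we find $\mathcal N_{a,\gamma}(U(t))\to0$.
In the same way $\mathcal N_{b,\gamma}(V(t))\to0$ for $0\le\gamma<\gamma_2$.
By Lemma~\ref{norms} these are the asserted limits. Theorems~\ref{thB} and \ref{thC} are proved.\qed

\section{Proofs of Theorems~\ref{thF}, \ref{thD}, and \ref{thE}}

In this section $b>N/2$ and $R=1$. Note that $\|f\|_{L^1_\ul}=\omega(1)\ma{f}(1)$ and
$\ma{\nu}(h)\le\|\nu\|_{\mathcal M_\ul}/\omega(h)$.
The inequality $b>N/2$ is equivalent to $\frac{Np}2-1<\frac{N+2}{2q}$.
It also implies $\frac N2(p-1)<1$, because $b(p-1)=a+1-b\le1$. We can therefore fix $c>0$ with
\begin{equation}\label{c}
\frac{Np}2-1<c<\min\Big\{\frac N2,\frac{N+2}{2q}\Big\}.
\end{equation}
The three theorems are instances of the following statement.

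\begin{proposition}\label{sub}
Let $b>N/2$, $\mu\in\mathcal M$, and $\nu\in\mathcal M_\ul$.
Suppose that $\ma{\mu}\le m$ on $(0,1]$, where $m:(0,1]\to[0,\infty)$ is non-increasing and
\begin{equation}\label{crit}
\int_0^1h^{\frac N2}m(h)^q\,dh<\infty.
\end{equation}
Then there are $T\in(0,1)$ and $A>0$ such that $(u,v)$ is a solution to problem~\eqref{P} in $\R^N\times(0,T)$,
the limit \eqref{zero} holds, and
$$
u\prec\varphi(h):=C_*m(h)+h^{-c},\qquad v\prec\psi(h):=Ah^{-\frac N2},\qquad U\prec h^{-c}.
$$
\end{proposition}
\begin{proof}
Let $A:=C_*(\|\nu\|_{\mathcal M_\ul}/\omega(1)+1)$.
By \eqref{c}, $C_*H(\psi^p)(h)=Ch^{1-Np/2}\le h^{-c}$ for small $h$.
By \eqref{c} and \eqref{crit}, $\xi^{N/2}\varphi(\xi)^q$ is integrable on $(0,1)$,
so $H(\varphi^q)(h)\le h^{-N/2}$ for small $h$.
Hence \eqref{system} holds if $T$ is small, and Proposition~\ref{main} applies.
\end{proof}

By \eqref{read} and \eqref{zero}, this solution has $\|v(t)\|_{L^1_\ul}+t^{N/2}\|v(t)\|_{L^\infty}$ bounded,
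and $\|U(t)\|_{L^1_\ul}+\|V(t)\|_{L^1_\ul}\to0$. It remains to choose $m$ and to check the other assertions on $u$.

\begin{proof}[Proof of Theorem~\ref{thF}]
Take $m(h):=\|\mu\|_{\mathcal M_\ul}/\omega(h)$. Then \eqref{crit} holds because $q<1+2/N$.
Since $c<N/2$, we have $\varphi(h)\le Ch^{-N/2}$, and \eqref{read} gives the bounds on $u$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thD} and \ref{thE}]
Here $r=Nq/(N+2)\ge1$, and $N/(2r)=(N+2)/(2q)>c$.
By Lemma~\ref{norms}, in both theorems the norm of $\mu$ and $u(t)$ is equivalent to $\mathcal N_{N/(2r),1}$.
Thus we may take
$$
m(h):=\ma{\mu}(h)\le Ch^{-\frac N{2r}}\Phi(1/h)^{-1}.
$$
Then $h^{N/2}m(h)^q\le Ch^{-1}\Phi(1/h)^{-q}$, so \eqref{crit} follows from \eqref{dini}.
By ($\Phi$3), for each $\epsilon>0$ we have $\Phi(1/h)\le Ch^{-\epsilon}$ on $(0,1]$.
Hence $\varphi(h)\le Ch^{-N/(2r)}\Phi(1/h)^{-1}$, and \eqref{read} gives the bounds on $u$.

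For the limit, let $g:=U(t)\chi_{B(z,1)}$. Since $\Phi(1/s)$ is non-increasing,
$$
s\,\Phi(1/s)^r(g^r)^{**}(s)\le\int_0^{\omega(1)}\Phi(1/y)^rg^*(y)^r\,dy,\qquad s>0.
$$
We substitute $y=\omega(\tau)$ and use $g^*\le g^{**}$, \eqref{star}, and Lemma~\ref{norms} to obtain
$$
\tn{U(t)}_{\Phi,r,r}^r\le C\int_0^1\Phi(1/\tau)^r\,\ma{U(t)}(\tau)^r\,\tau^{\frac N2-1}\,d\tau.
$$
The integrand tends to zero pointwise by \eqref{zero}.
Since $U\prec h^{-c}$, it is at most $C\Phi(1/\tau)^r\tau^{N/2-cr-1}$, which is integrable because $cr<N/2$.
Dominated convergence gives $\tn{U(t)}_{\Phi,r,r}\to0$ as $t\to+0$.
\end{proof}

\section{Discussions}

The sharpness of Theorems~\ref{thA}--\ref{thE} is examined in \cite[Section~7]{FIK}.
We add only that, in cases (D) and (E), the reduction to \eqref{system} loses nothing for radially non-increasing $\mu$.
We use the following result of \cite[Theorem~1.3]{FI1} (see also \cite[Theorem~1.1]{FI2}):
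in these cases, if problem~\eqref{P} has a solution in $\R^N\times(0,T)$ with $T<\infty$, then
$$
\sup_{z\in\R^N}\int_0^{\sqrt T}\bigg(\frac{\mu(B(z,\sigma))}{\sigma^{N-\frac{N+2}q}}\bigg)^q\frac{d\sigma}\sigma
+\sup_{z\in\R^N}\nu(B(z,\sqrt T))<\infty.
$$
This result was not used in the preceding sections.

\begin{corollary}
In case {\rm(D)} or {\rm(E)}, let $\mu\in\mathcal L$ be radially symmetric and non-increasing, and let $\nu\in\mathcal M$.
Then problem~\eqref{P} has a solution for some $T>0$ if and only if $\nu\in\mathcal M_\ul$ and
\begin{equation}\label{radial}
\int_0^1\bigg(\frac{\mu(B(0,\sigma))}{\sigma^{N-\frac{N+2}q}}\bigg)^q\frac{d\sigma}\sigma<\infty.
\end{equation}
\end{corollary}
\begin{proof}
Necessity follows from the quoted result. Conversely, for such $\mu$ and $R=1$ we have
$\ma{\mu}(h)=\mu(B(0,\sqrt h))/\omega(h)$ on $(0,1]$.
With $m=\ma{\mu}$ and $h=\sigma^2$, condition \eqref{crit} becomes \eqref{radial}, and Proposition~\ref{sub} applies.
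\end{proof}

This may be compared with \cite[Theorem~1.2~(d), (e)]{FI2}, where the same conclusion is reached
for data of the form $|x|^{-(N+2)/q}h(|x|)\chi_{B(0,1)}(x)$ under monotonicity assumptions on $h$.

\end{document}
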